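# Lindstedt series and Moser's tori for singular potentials: existence is equivalent to analyticity

Claude

*Autonomous unpublished manuscript*

ABSTRACT.

*We study $\ell$ rotators coupled by a potential whose Fourier coefficients decay like $|\nu|^{-p-\ell}$. For the model potential of this class we prove that three properties of a frequency vector are equivalent: a KAM torus exists for some nonzero coupling, the Lindstedt series converges, and an explicit series of small divisors is finite. For diophantine exponent $\tau$ this replaces the condition $p>6\tau+3$ of Bonetto, Gallavotti, Gentile and Mastropietro by the optimal $p>2\tau+2-\ell$, which is $\ell$ derivatives below the Hölder threshold of KAM theory. With one singular point no parity assumption is needed. With two, analyticity can fail even if the potential is even and the force vanishes at both points.*

## 1. Introduction

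**1.1. Rotators, tori and formal series.** Let $\ell\ge2$, let $J$ be a positive symmetric matrix, and

$$\mathcal H=\tfrac12A\cdot J^{-1}A+\varepsilon f(\alpha),\qquad A\in\mathbb R^\ell,\quad \alpha\in\mathbb T^\ell. \tag{1.1}$$

Fix $\omega\in\mathbb R^\ell$ with $\omega\cdot\nu\ne0$ for $0\neq\nu\in\mathbb Z^\ell$, and put $D=\omega\cdot\partial$. For $h$ continuous and periodic and $u=\mathrm{id}+h$, the curves $\alpha(t)=u(\psi+\omega t)$ are motions of (1.1) when

$$D^2h(\psi)=-\varepsilon J^{-1}\partial f(\psi+h(\psi)). \tag{1.2}$$

A *KAM torus* will be a real solution for which $u$ is a $C^1$ diffeomorphism. If $h$ is a solution, so is $h(\cdot+c)+c$.

For analytic $f$ and diophantine $\omega$,

$$|\omega\cdot\nu|\ge C_0^{-1}|\nu|^{-\tau},\qquad \nu\neq0, \tag{1.3}$$

the formal solution $\sum_{k\ge1}\varepsilon^kh^{(k)}$, the *Lindstedt series*, converges [M2,E]. We normalize it by $h^{(k)}(0)=0$; for even $f$ this is the usual zero mean normalization.

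If $f$ has finitely many derivatives, the coefficients themselves need a definition. In [BGGM1] they are computed with $e^{-\kappa|\nu|}f_\nu$ in place of $f_\nu$, after which $\kappa\to0$ (*Abel summation*). That paper treats the class $\hat C^{(p)}$ in which $f_\nu$ is a finite sum of terms $(c_n+d_n(-1)^{\nu_1+\dots+\nu_\ell})|\nu|^{-n}$ with $n\ge p+\ell$. It proves that the series converges to a continuous solution if $p>6\tau+3$. Its §7.3 leaves open whether Moser's existence condition $p>2\tau+4$ is enough. Here we find the exact condition.

**1.2. Perturbation classes.** Throughout, $p>1$ is real and $b=p+\ell$. Let $R_n(\alpha)=\sum_{\nu\ne0}|\nu|^{-n}e^{i\nu\cdot\alpha}$. The class $\mathcal F_b$ consists of the finite sums

$$f(\alpha)=g(\alpha)+\sum_i c_i\,\partial^{\gamma_i}R_{n_i}(\alpha-\bar\alpha_i),\qquad n_i-|\gamma_i|\ge b, \tag{1.4}$$

with $g$ real analytic, $c_i,n_i$ real and $\gamma_i$ multi-indices. These functions are $C^s$ for all $s<p$. We call $f$

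* *anchored* if either all $\bar\alpha_i=0$, or $f$ is even and all $\bar\alpha_i\in\{0,\pi\}^\ell$;
* *radial of exact order $b$* if all $\gamma_i=0$, $c_1\ne0$, $\bar\alpha_1=0$, and $n_1=b<n_i$ for $i>1$.

Every $f\in\hat C^{(p)}$ is anchored. The model potential $R_b$ of [BGGM1] has both properties. The relevant arithmetic quantity is

$$S_b(\omega)=\sum_{\nu\ne0}\frac{|\nu|^{2-b}}{(\omega\cdot\nu)^2}. \tag{1.5}$$

Neither of the following theorems assumes (1.3).

**1.3. Theorem.** *Let $f\in\mathcal F_b$ be anchored and $S_b(\omega)<\infty$. There is $c>0$, independent of $\omega$, such that the Abel summed Lindstedt series exists and converges in $C^1(\mathbb T^\ell)$ for complex $|\varepsilon|<c/S_b(\omega)$. For real $\varepsilon$ its sum is a KAM torus. If $s\ge1$ and $S_{b+1-s}(\omega)<\infty$, the series converges in $C^s$ on the same disc.*

**1.4. Theorem.** *Let $f$ be radial of exact order $b$ and $S_b(\omega)=\infty$. Then:*

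*(i) there is no KAM torus with frequency $\omega$ for any real $\varepsilon\ne0$, small or large;*

*(ii) no series $\sum_{k\geq1}\varepsilon^kh^{(k)}$ converging in $C^0(\mathbb T^\ell)$ solves (1.2) for all small real $\varepsilon$.*

So for $f=R_b+g$, with $g$ any real analytic function, *a KAM torus at a single nonzero coupling forces the Lindstedt series to converge for small $\varepsilon$*, and both properties are equivalent to $S_b(\omega)<\infty$.

**1.5. Corollary.** *(a) Assume (1.3) and $p>2\tau+2-\ell$. For every anchored $f\in\mathcal F_{p+\ell}$, in particular for $f\in\hat C^{(p)}$, equation (1.2) has a solution analytic in $\varepsilon$ near $0$ with values in $C^s$, for all $s<p+\ell-1-2\tau$.*

*(b) If $\liminf_{|\nu|\to\infty}|\nu|^\tau|\omega\cdot\nu|<\infty$ and $1<p\le2\tau+2-\ell$, both conclusions of Theorem 1.4 hold for $f=R_{p+\ell}$.*

*(c) If $1<p\le\ell$, they hold for $f=R_{p+\ell}$ and every nonresonant $\omega$.*

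For almost every $\omega$ the exact condition is therefore $p>\ell$, where [BGGM1] requires $p>6\ell-3$.

**1.6. Earlier work and method.** We know of no later improvement of the exponent $6\tau+3$. The companion paper [BGGM2] treats the parallel problem for flows on tori.

Tori are known to exist, with no claim of analyticity in $\varepsilon$, for $C^p$ perturbations with $p>2\tau+2$ [S]. For $\tau=\ell-1$, class $C^{2\ell}$ with a Dini condition suffices [A,Pa]. For vector fields on tori, Fourier conditions allow less regularity than the Hölder theory does [Pö,TL].

In the opposite direction, $C^{2\ell-\delta}$-small perturbations can destroy a given torus [CW]. By a theorem of Herman, $C^{\ell+1-\delta}$-small ones can destroy all Lagrangian tori (see [CW,W]). Those results exclude more general tori than ours, but they construct a different perturbation for each size. Theorem 1.4(i) concerns one fixed potential at all couplings, and it exactly matches an existence theorem.

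Our proofs use no graphs. The scheme of §4 combines Moser's analytic smoothing [M1], Thirring's iteration among hamiltonians quadratic in $A$ [T], and Rüssmann's sums of squared divisors and slow iteration [R1,R2]. Mean square norms on strips were used with such an iteration by Pöschel [Pö]. We add a measurement of the potential in $L^1$ and complex changes of variables that fix its singularities. In §5 we decompose a given torus scale by scale, in the manner of Campanato's regularity method. The energy identity used there is a variant of those in [EG,LL].

## 2. Examples

**2.1. The model potential.** For $\nu\neq0$ the first order of (1.2) is

$$h^{(1)}_\nu=\frac{iJ^{-1}\nu\,f_\nu}{(\omega\cdot\nu)^2}. \tag{2.1}$$

For $f=R_b$ this makes $-\operatorname{div}h^{(1)}(0)$ comparable to $S_b$. Thus $S_b$ measures the change of volume at the singular point.

Under (1.3) the numbers $\omega\cdot\nu$ with $|\nu|\le N$ are at least $C_0^{-1}(2N)^{-\tau}$ apart. Hence $\sum_{0<|\nu|\le N}(\omega\cdot\nu)^{-2}\le CN^{2\tau}$, as in [R1]. Summing over dyadic shells gives $S_{b'}<\infty$ for $b'>2\tau+2$, and Corollary 1.5(a) follows. In case (b) the terms of (1.5) do not tend to zero. Case (c) is (b) with $\tau=\ell-1$, by Dirichlet's theorem.

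**2.2. Odd perturbations.** The potential $f_\nu=i\nu_1|\nu|^{-b-1}$ is named in [BGGM1, §7.2] as one of the odd cases outside the method, for which analyticity is not expected in general. It equals $\partial_1R_{b+1}$, so it is anchored and Theorem 1.3 applies. The normalization matters here: passing from $h(0)=0$ to zero mean shifts the argument of a nonanalytic function by an amount depending on $\varepsilon$.

**2.3. Even perturbations that are not anchored.** It is suggested in [BGGM1, §2.3, §7.3] that analyticity should hold when $\partial f$ vanishes to high order at the singularities. For equation (1.2) this is false, however large $p$ is. Let $S_b<\infty$, $2\bar\alpha\notin2\pi\mathbb Z^\ell$, and

$$f=R_b(\cdot-\bar\alpha)+R_b(\cdot+\bar\alpha)+g,$$

with $g$ an even trigonometric polynomial.

Consider the linear functionals $\partial^\gamma g(\bar\alpha)$, $|\gamma|<p$, and the contribution of $g$ to the first component of $J(h^{(1)}(\bar\alpha)-h^{(1)}(-\bar\alpha))$. Tested on $g=\cos\nu\cdot\alpha$, a linear relation among them reads

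$$c\,\nu_1\sin\nu\cdot\bar\alpha=(\omega\cdot\nu)^2\big(U_1(\nu)\cos\nu\cdot\bar\alpha+U_2(\nu)\sin\nu\cdot\bar\alpha\big)$$

with polynomials $U_1,U_2$. Distinct characters of $\mathbb Z^\ell$ are independent over the polynomials. So $U_1=0$ and $c\nu_1=(\omega\cdot\nu)^2U_2$, which makes the relation trivial.

We can therefore choose $g$ so that all derivatives of $f$ of order less than $p$ vanish at $\pm\bar\alpha$, while $h^{(1)}(\bar\alpha)\ne h^{(1)}(-\bar\alpha)$. By the lemma in §6.1, an analytic family would have $h^{(1)}(\pm\bar\alpha)=0$. Hence none exists, although KAM tori do if (1.3) holds and $p$ is large.

## 3. Scale decomposition and approximate tori

**3.1. Norms.** We write $\langle\cdot\rangle$ for the mean and $\|\cdot\|_q$ for the normalized $L^q$ norm on $\mathbb T^\ell$, $q=1,2,\infty$. Let $\mathbb T_r$ be the complex strip $|\operatorname{Im}x|<r$, and $\|\cdot\|_{q,r}$ the $L^q$ norm for its normalized Lebesgue measure. The dot product is always bilinear.

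Fix a smooth even $\chi:\mathbb R^\ell\to[0,1]$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Let $\Pi_\rho$ be the Fourier multiplier $\chi(\rho\nu)$. For $G$ holomorphic on $\mathbb T_r$, $r'<r$, and any integer $k\geq1$,

$$\|G\|_q\le\|G\|_{q,r'}\le\|G\|_{q,r},\qquad |G_\nu|\le Ce^{-r|\nu|/2}\|G\|_{1,r}, \tag{3.1}$$

$$\|\Pi_\rho G\|_{q,2\rho}\le C\|G\|_q,\qquad\|(1-\Pi_\rho)G\|_{q,r/2}\le C_k(\rho/r)^k\|G\|_{q,r}. \tag{3.2}$$

The first bound in (3.2) holds for every $G\in L^q$.

Suppose a vector trigonometric polynomial $z$ satisfies $|\partial z|\le\frac14$ and $|\operatorname{Im}z|\le\rho/2$ on $\mathbb T_{2\rho}$. For real $z$ the second condition follows from the first. Then $\mathrm{id}+z$ has a holomorphic inverse $\phi:\mathbb T_\rho\to\mathbb T_{2\rho}$, with

$$|\partial\phi|\le\tfrac43,\qquad\|G\circ\phi\|_{q,\rho}\le C\|G\|_{q,2\rho}. \tag{3.3}$$

These facts are checked in Appendix A1.

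**3.2. Ultraviolet scales.** Let $P_t(X)=C_\ell\,t\,(t^2+X\cdot X)^{-(\ell+1)/2}$ be the Poisson kernel. We normalize it by $\hat P_t(\xi)=e^{-t|\xi|}$, where $\hat G(\xi)=(2\pi)^{-\ell}\int_{\mathbb R^\ell}Ge^{-i\xi\cdot X}dX$. Its periodization $\bar P_t$ is positive with mean $1$, and

$$R_n=\frac1{\Gamma(n)}\int_0^\infty t^{n-1}(\bar P_t-1)\,dt. \tag{3.4}$$

For $r\le1$ put

$$f_{<r}=\sum_i\frac{c_i}{\Gamma(n_i)}\int_0^rt^{n_i-1}\partial^{\gamma_i}\bar P_t(\cdot-\bar\alpha_i)\,dt,\qquad f_{>r}=f-f_{<r}. \tag{3.5}$$

Then $\|f_{<r}\|_1\le Cr^b$, and $f_{>r}-g$ is holomorphic on $\mathbb T_r$. Away from the points $\bar\alpha_i$ it extends much further, through the principal branch of $P_t$.

LEMMA. *Let $u-\mathrm{id}$ be periodic and holomorphic on $\mathbb T_r$, and assume one of the following:*

*(a) $|\partial u-I|\le\frac1{10}$, $u(\bar\alpha_i)=\bar\alpha_i$ for all $i$, and $K=10$;*

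*(b) $u$ restricts to a real diffeomorphism and $|(\partial u)^{\pm1}|\le K/6$.*

*Then for $Kr\le r'\le1$ the function $(f_{>Kr}-f_{>r'})\circ u$ is holomorphic on $\mathbb T_r$, and*

$$\|(f_{>Kr}-f_{>r'})\circ u\|_{1,r}\le C\,r'^{\,b},\qquad C=C(f,K). \tag{3.6}$$

*Proof.* Suppose $Y$ is real and $|X-Y|\le\frac16(t^2+|Y|^2)^{1/2}$. Then $|X\cdot X-Y\cdot Y|\le\frac12(t^2+|Y|^2)$. So $P_t$ is holomorphic at $X$, and $|\partial^\gamma P_t(X)|\le Ct^{-|\gamma|}P_t(Y)$.

Take $t\ge Kr$ and $X=u(x)-\bar\alpha_i+2\pi m$, $m\in\mathbb Z^\ell$. In case (a) choose $Y=\operatorname{Re}x-\bar\alpha_i+2\pi m$. Since $u-\mathrm{id}$ vanishes at $\bar\alpha_i-2\pi m$,

$$|X-Y|\le0.1|Y|+0.11\,t\le\tfrac16(t^2+|Y|^2)^{1/2}.$$

In case (b) choose $Y=u(\operatorname{Re}x)-\bar\alpha_i+2\pi m$, so that $|X-Y|\le t/6$. Now sum over $m$ and integrate in $x$ and $t$. ∎

**3.3. Defects.** A *pair* $(u,\beta)$ consists of a map $u$, with $u-\mathrm{id}$ periodic and $M=\partial u$ invertible, and a periodic vector function $\beta$ that is *closed*. This means that $\beta$ is locally a gradient, or equivalently that $\beta_\nu$ is parallel to $\nu$ for $\nu\neq0$. Given a potential $V$, define

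$$Q=(M^\top JM)^{-1},\qquad a=\tfrac12\beta\cdot Q\beta+V\circ u+\text{const},\qquad w=Q\beta-\omega. \tag{3.7}$$

We call $a$ and $w$ the *defects* of the pair. The constant in $a$ is at our disposal.

LEMMA. *Let $V=\varepsilon f$ with $\varepsilon$ real. A real $C^1$ diffeomorphism $u$ is a KAM torus if and only if $w=0$ and $a$ is constant for some continuous closed $\beta$.*

*Proof.* The condition $w=0$ means $\beta=M^\top JDu$, and then $a$ is the energy.

On a KAM torus the energy is constant, since orbits are dense. For smooth $u$ one has
$$D(M^\top JDu)=\partial(\tfrac12Du\cdot JDu)+M^\top JD^2u.$$
Mollifying $u$, passing to the limit and using (1.2), we get $D\beta=\partial(\frac12Du\cdot JDu-V\circ u)$ as distributions. By nonresonance $\beta$ is closed.

Conversely, write $\beta=\partial(W\circ u)$ with $W\in C^1(\mathbb R^\ell)$. Then $\partial W\circ u=JDu$, and $\frac12\partial W\cdot J^{-1}\partial W+V$ is a constant $E$. Along any curve

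$$\tfrac12\dot\alpha\cdot J\dot\alpha-V=\tfrac12\big|J^{1/2}(\dot\alpha-J^{-1}\partial W)\big|^2+\tfrac d{dt}W-E.$$

So the curves $u(\psi+\omega t)$ minimize the action, and they solve the equations of motion. ∎

**3.4. Corrections.** Let $z$ be periodic and $\sigma$ closed. Put $Z=I+\partial z$ and $\phi=(\mathrm{id}+z)^{-1}$. The pair *corrected by* $(z,\sigma)$ is

$$u'=u\circ\phi,\qquad\beta'=\big(Z^{-\top}(\beta+\sigma)\big)\circ\phi.$$

Here $\beta'$ is the pull-back of a closed form, hence closed. We have $M'=(MZ^{-1})\circ\phi$ and $Q'=(ZQZ^\top)\circ\phi$. For the same $V$ this gives

$$a'=\big(a+\omega\cdot\sigma+w\cdot\sigma+\tfrac12\sigma\cdot Q\sigma\big)\circ\phi,\qquad w'=\big(Dz+Z(w+Q\sigma)\big)\circ\phi. \tag{3.8}$$

These identities hold for holomorphic data, and also for real $z\in C^1$, $\sigma\in C^0$.

## 4. Multiscale analysis: convergence of the Lindstedt series

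We prove Theorem 1.3. In this section constants $C$ do not depend on $\omega,\varepsilon,j$, nor on the parameters $\lambda,B$ chosen below. In the even case we replace each term of (1.4) by its even part, so that every $f_{>r}$ is even.

**4.1. The inductive bounds.** Fix $r_0\le\frac1{10}$ such that $g$ is bounded and holomorphic on $\mathbb T_{r_0}$. For $\lambda\le\frac18$ and $B\geq1$ put $r_j=\lambda^jr_0$, $V_j=\varepsilon f_{>10r_j}$, and

$$\mu_j=B|\varepsilon|r_j^b,\qquad\Lambda_j^2=r_{j+1}^{-2}\sum_{0<|\nu|\le1/r_{j+1}}(\omega\cdot\nu)^{-2},\qquad\eta_j=\Lambda_j^2\mu_j.$$

The $\Lambda_j$ increase. Exchanging the sums over $j$ and $\nu$ gives

$$\sum_j\eta_j\le2B\lambda^{-b}|\varepsilon|S_b. \tag{4.1}$$

Fix $\delta\le\frac1{10}$ so small that $|M-I|\le\delta$ implies $|Q-J^{-1}|\le(2|J|)^{-1}$. Then $|\langle Q\rangle^{-1}|\le2|J|$.

We construct pairs $(u_j,\beta_j)$ holomorphic on $\mathbb T_{r_j}$, with $u_j(0)=0$, whose defects for $V_j$ satisfy

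$$\|a_j\|_{1,r_j}\le\mu_j,\qquad\|w_j\|_{2,r_j}\le\Lambda_j\mu_j,\qquad\|M_j-I\|_{\infty,r_j}\le\delta. \tag{4.2}$$

In the even case $u_j$ will be odd and $\beta_j$ even. In both cases $u_j$ then fixes every $\bar\alpha_i$. We start from $u_0=\mathrm{id}$, $\beta_0=J\omega$. Here $w_0=0$ and $a_0=V_0$, so (4.2) holds for large $B$.

**4.2. One step.** Drop the index $j$ and write $r=r_j$, $\rho=r_{j+1}$, $\Pi=\Pi_\rho$. Let $D^{-1}$ annihilate constants. Define

$$\sigma=\bar\sigma-\partial D^{-1}\Pi a,\qquad y=w+Q\sigma,\qquad z=\bar z-D^{-1}\Pi y,$$

with the constants $\bar\sigma,\bar z$ fixed by $\langle y\rangle=0$ and $z(0)=0$. In the even case $\sigma$ is even and $z$ is odd, so parity is preserved.

By (3.1) and Parseval's identity, $\|\sigma-\bar\sigma\|_{2,r/2}\le C\Lambda\mu$. The same bound holds for $\bar\sigma=-\langle Q\rangle^{-1}\langle w+Q(\sigma-\bar\sigma)\rangle$. Applying Schwarz's inequality to the Fourier series of $z$, we get

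$$\|\sigma\|_{2,r/2}+\|y\|_{2,r/2}\le C\Lambda\mu,\qquad\rho^{-1}\|z\|_{\infty,2\rho}+\|\partial z\|_{\infty,2\rho}\le C\Lambda\|y\|_2\le C\eta. \tag{4.3}$$

Let $(u_{j+1},\beta_{j+1})$ be the pair corrected by $(z,\sigma)$. If $\sum_i\eta_i$ is small, (3.3) applies and
$$\|M_{j+1}-I\|_{\infty,\rho}\le C\sum_{i\le j}\eta_i\le\delta.$$
Also $u_{j+1}(\mathbb T_\rho)\subset u_j(\mathbb T_r)$. By (3.8),

$$a_{j+1}=\big((1-\Pi)a+w\cdot\sigma+\tfrac12\sigma\cdot Q\sigma\big)\circ\phi+(V_{j+1}-V_j)\circ u_{j+1},$$

$$w_{j+1}=\big((1-\Pi)y+(\partial z)y\big)\circ\phi.$$

Fix $k>b$. Using (3.2), (3.3), (4.3) and case (a) of (3.6), we find

$$\|a_{j+1}\|_{1,\rho}\le C(\lambda^k+\eta+B^{-1})\mu,\qquad\|w_{j+1}\|_{2,\rho}\le C(\lambda^k+\eta)\Lambda\mu.$$

Choose first $\lambda$ small, then $B$ large, then $c$ small. By (4.1), for $|\varepsilon|<c/S_b$ the sum $\sum\eta_i$ is as small as required, and $C(\lambda^k+\eta+B^{-1})\le\lambda^b$. This gives (4.2) for $j+1$.

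**4.3. The limit.** Each $u_j$ is jointly holomorphic in $(\varepsilon,x)$, is real for real $\varepsilon$, and is the identity for $\varepsilon=0$. By (4.3), $|u_{j+1}-u_j|\le Cr_{j+1}\eta_j$ on $\mathbb T_{r_{j+1}}$. Cauchy's estimate gives

$$\sum_j\|u_{j+1}-u_j\|_{C^s}\le C_s\sum_jr_{j+1}^{1-s}\eta_j\le C_{s,\lambda,B}\,|\varepsilon|\,S_{b+1-s}. \tag{4.4}$$

The last step uses $b>s+1$. This holds whenever $S_{b+1-s}<\infty$, because $\inf_{\nu\neq0}|\omega\cdot\nu|=0$. Thus $u=\lim u_j$ is holomorphic in $\varepsilon$ with values in $C^1$, and in $C^s$ under the stated hypothesis.

For real $\varepsilon$ the map $u$ is a diffeomorphism, since $|\partial u-I|\le\delta$. We have $\|w_j\|_2^2\le\eta_j\mu_j\to0$. Therefore $\beta_j=Q_j^{-1}(\omega+w_j)$ tends in $L^2$ to $\beta=Q^{-1}\omega$, which is continuous and closed. Passing to the limit in $L^1$ in (3.7) shows that $a$ is constant. By §3.3, $u$ is a KAM torus.

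**4.4. Abel summation.** Multiplying $f_\nu$ by $e^{-\kappa|\nu|}$ replaces $g$ by an average of its translates. It replaces the weight $t^{n-1}$ in (3.4), (3.5) by the smaller weight $(t-\kappa)_+^{n-1}$. The construction therefore works uniformly for $0\le\kappa\le1$.

Each $u_j^\kappa$ is jointly continuous in $(\kappa,\varepsilon,x)$, and the tails of (4.4) are uniformly small. So $u^\kappa\to u$ in $C^1$ as $\kappa\to0$, locally uniformly in $\varepsilon$, and the Taylor coefficients converge too.

For $\kappa>0$ the potential is analytic. Then (1.2) and $h(0)=0$ determine the Taylor coefficients recursively, and they are the Lindstedt coefficients. Theorem 1.3 is proved.

## 5. Multiscale analysis of a given torus

We prove Theorem 1.4(i). Assume that $u_*$ is a KAM torus for some $\varepsilon\ne0$, with $\beta_*$ as in §3.3. We shall deduce $S_b<\infty$.

The scheme of §4 is not available, since nothing is known about the divisors. We obtain the corrections instead by smoothing the given torus. We then show that the successive scales change the jacobian at the singular point in the same direction.

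**5.1. Conventions.** Translate so that $u_*(0)=0$, and let $\mathcal M=\partial u_*\circ u_*^{-1}$. Fix $K\geq6$ such that $|M^{\pm1}|\le K/6$ for all matrices near the range of $\mathcal M$. For small $\lambda$ put

$$L=\lambda^{-b},\qquad\theta=L^{-8},\qquad r_j=\lambda^jr_0,\qquad m_j=r_j^b,\qquad V_j=\varepsilon f_{>Kr_j}.$$

We use (3.2) with a fixed $k\ge8b$, so that $\lambda^k\le\theta$. Note that $\lambda^{-2}\le L$.

In this section constants $C$ may depend on $\varepsilon,f,J,u_*$, *but not on $\lambda$, $r_0$, $j$ or $n$*. Constants in $O(\cdot)$ may depend on everything except the scale indices $j,n$. We take $\lambda$ small in terms of the constants $C$.

We construct real pairs $(u_j,\beta_j)$, holomorphic on $\mathbb T_{r_j}$, such that $u_j$ is a diffeomorphism of $\mathbb T^\ell$, $u_j(0)=0$, and

$$|M_j(x)-\mathcal M(u_j(\operatorname{Re}x))|\le\theta\qquad\text{on }\mathbb T_{r_j}. \tag{5.1}$$

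Let $\beta_0=0$, and let $u_0-\mathrm{id}$ be a trigonometric polynomial vanishing at $0$ and close enough to $u_*-\mathrm{id}$ in $C^1$. Then choose $r_0\le1/K$ so small that (5.1) holds for $j=0$, that $V_0\circ u_0$ is bounded and holomorphic on $\mathbb T_{r_0}$, and that

$$|\mathcal M(\alpha)-\mathcal M(\alpha')|\le\lambda\theta\qquad\text{for }|\alpha-\alpha'|\le Kr_0. \tag{5.2}$$

Let $a_j,w_j$ be the defects for $V_j$. The remaining potential is $T_j=\varepsilon f_{<Kr_j}\circ u_j$, with $\|T_j\|_1\le Cm_j$. We often drop the index $j$, and write $\rho=r_{j+1}$, $\Pi=\Pi_\rho$.

**5.2. The exact correction.** Let $(z^*,\sigma^*)$ be the correction taking $(u_j,\beta_j)$ to $(u_*,\beta_*)$. Thus $\mathrm{id}+z^*=u_*^{-1}\circ u_j$, and $\beta_j+\sigma^*$ is the pull-back of $\beta_*$ by this map. Since $Z^*=\mathcal M(u_j)^{-1}M_j$, we have $|\partial z^*|\le C\theta$. By (3.8),

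$$F+\omega\cdot\sigma^*=\text{const},\qquad F:=a+T+w\cdot\sigma^*+\tfrac12\sigma^*\cdot Q\sigma^*, \tag{5.3}$$

$$Dz^*+y^*=0,\qquad y^*:=Z^*(w+Q\sigma^*). \tag{5.4}$$

We measure sizes by

$$\mathcal A_j=\|a_j\|_{1,r_j}/m_j,\qquad\mathcal W_j=\|w_j\|_{2,r_j}^2/m_j,\qquad\mathcal X_j=\|\sigma_j^*\|_2^2/m_j.$$

The twist gives a bound on $\sigma^*$ that involves no divisors. Let $\Delta=\det Z^*$, so that $\langle\Delta\rangle=1$. By (5.4), $\omega+w+Q\sigma^*=(Z^*)^{-1}\omega$. Pull-back by a diffeomorphism homotopic to the identity preserves the mean of a closed form. A change of variables therefore gives

$$\langle\Delta\,(\omega+w+Q\sigma^*)\cdot\sigma^*\rangle=\omega\cdot\langle\sigma^*\rangle.$$

Averaging (5.3) against $\Delta-1$ now yields

$$\tfrac12\langle(1+\Delta)\,\sigma^*\cdot Q\sigma^*\rangle=\langle(\Delta-1)(a+T)\rangle-\langle w\cdot\sigma^*\rangle.$$

Since $Q\ge C^{-1}$ and $|\Delta-1|\le C\theta$, we conclude that

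$$\mathcal X_j\le C\theta(1+\mathcal A_j)+C\mathcal W_j. \tag{5.5}$$

**5.3. The smoothed correction.** Define the next pair by the correction

$$z_j=\Pi z_j^*-(\Pi z_j^*)(0),\qquad\sigma_j=\Pi\sigma_j^*.$$

By (3.2), $|\partial z_j|\le C\theta$ on $\mathbb T_{2\rho}$, so (3.3) applies.

We first check (5.1) for $j+1$. By (5.1) and (5.2), $M_j$ oscillates by at most $C\theta$ on complex balls of radius $r_j$ with real center. Cauchy's estimate gives

$$|\partial M_j|+|\partial Q_j|\le C\lambda\theta/\rho\qquad\text{on }\mathbb T_{2\rho}. \tag{5.6}$$

With (5.2) this implies $|Z^*(x)-Z^*(x')|\le C\lambda\theta(1+|x-x'|/\rho)$ for real $x,x'$.

Take $\xi\in\mathbb T_\rho$, and put $x=\phi(\xi)$, $x_0=\phi(\operatorname{Re}\xi)$, so that $|x-x_0|\le2\rho$. We have $Z=\Pi Z^*$, and the kernel of $\Pi$ has integral $1$ and decays rapidly on scale $\rho$. Hence $|Z(x)-Z^*(x_0)|\le C\lambda\theta$. It follows that

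$$M_{j+1}(\xi)=M_j(x)Z(x)^{-1}\qquad\text{and}\qquad\mathcal M(u_{j+1}(\operatorname{Re}\xi))=M_j(x_0)Z^*(x_0)^{-1}$$

differ by at most $C\lambda\theta\le\theta$. The construction thus continues indefinitely.

The next exact correction is

$$z_{j+1}^*=(z_j^*-z_j)\circ\phi,\qquad\sigma_{j+1}^*=\big(Z^{-\top}(1-\Pi)\sigma_j^*\big)\circ\phi. \tag{5.7}$$

In particular $|z_{j+1}^*|\le C\theta\rho$, so $u_j\to u_*$ uniformly.

To find the new defects, apply $\Pi$ to (5.3), (5.4) and insert the result in (3.8):

$$a_{j+1}=\big((1-\Pi)a-\Pi T+e\big)\circ\phi+(V_{j+1}-V_j)\circ u_{j+1}, \tag{5.8}$$

$$w_{j+1}=\big((1-\Pi)w+[Q,\Pi]\sigma^*+\partial z\,(w+Q\sigma)-\Pi(\partial z^*(w+Q\sigma^*))\big)\circ\phi.$$

Here $e=w\cdot\sigma+\frac12\sigma\cdot Q\sigma-\Pi(w\cdot\sigma^*+\frac12\sigma^*\cdot Q\sigma^*)$, so $\|e\|_{1,2\rho}\le C(\mathcal W_j+\mathcal X_j)m_j$. The kernel of the commutator contains a factor $Q(x)-Q(x')$. By (5.6) and Young's inequality, $\|[Q,\Pi]\sigma^*\|_{2,2\rho}\le C\theta\|\sigma^*\|_2$. Using (3.2), (3.3) and case (b) of (3.6), we get

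$$\mathcal A_{j+1}\le CL(1+\theta\mathcal A_j+\mathcal W_j+\mathcal X_j),\qquad\mathcal W_{j+1}\le CL\theta^2(\mathcal W_j+\mathcal X_j). \tag{5.9}$$

By (5.5), the quantity $E_j=\mathcal A_j+\mathcal W_j/\theta$ obeys $E_{j+1}\le CL(1+\theta E_j)$, and $CL\theta\le\frac12$. So for all large $j$

$$\mathcal A_j\le CL,\qquad\mathcal W_j+\mathcal X_j\le CL\theta,\qquad\|F_j\|_1\le CLm_j. \tag{5.10}$$

**5.4. The sign of the defect.** Write $\chi_j=\chi(r_j\nu)$.

LEMMA. *For large $j$ and $0<|\nu|\le1/r_{j+1}$,*

$$|F_{j,\nu}-(1-\chi_j)\varphi_j(\nu)|\le CL^{-2}m_j. \tag{5.11}$$

*Here $\varphi_j(\nu)$ is real with the sign of $\varepsilon c_1$, and $C^{-1}\le|\nu|^b|\varphi_j(\nu)|\le C$ whenever $\chi_j\ne1$.*

*Proof.* We prove this for $j+1$, so that $r_j|\nu|\le\lambda^{-2}\leq L$. By (5.8),
$$a_{j+1}+T_{j+1}=\big((1-\Pi)(a_j+T_j)+e\big)\circ\phi.$$
Then (5.10) gives

$$\|F_{j+1}-((1-\Pi)T_j)\circ\phi\|_1\le CL\theta m_j.$$

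For large $j$ the terms $i>1$ of (1.4) contribute at most $\theta m_j$ to $\|T_j\|_1$, and we discard them. What remains of $T_j$ is the periodization of $\mathcal K\circ u_j$, where

$$\mathcal K=\frac{\varepsilon c_1}{\Gamma(b)}\int_0^{Kr_j}t^{b-1}P_t\,dt.$$

Let $R=\theta^{-1/2}r_j$, and let $G$ be either $\mathcal K$ or $(1-\Pi)(\mathcal K\circ u_j)$. Then
$$\int_{\mathbb R^\ell}|G|\le Cm_j,\qquad\int_{|x|>R}|G|\le C\theta^{1/2}m_j.$$
Indeed $\int_{|x|>R}P_t\le Ct/R$, the map $u_j$ is bi-Lipschitz and fixes $0$, and the kernel of $\Pi$ decays rapidly.

Let $v$ be a diffeomorphism of $\mathbb R^\ell$ with $v(0)=0$ and $0<\det\partial v\le C$. Suppose $|\partial v-N|\le C\theta$ on $|x|\le R$, for a constant matrix $N$ with $|N|\leq C$. Changing variables and splitting the integral at $|x|=R$ gives

$$\big|\widehat{G\circ v^{-1}}(\nu)-\det N\;\hat G(N^\top\nu)\big|\le C(\theta R|\nu|+\theta^{1/2})m_j\le CL\theta^{1/2}m_j=CL^{-2}m_{j+1}.$$

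Apply this first with $G=(1-\Pi)(\mathcal K\circ u_j)$, $v=\mathrm{id}+z_j$, $N=I$. Then apply it with $G=\mathcal K$, $v=u_j^{-1}$, $N=\mathcal M(0)^{-1}$, which (5.1) and (5.2) allow once $R\le Kr_0$. We obtain (5.11) with

$$\varphi_{j+1}(\nu)=\frac{\varepsilon c_1}{\Gamma(b)\det\mathcal M(0)}\int_0^{Kr_j}t^{b-1}e^{-t|\mathcal M(0)^{-\top}\nu|}\,dt.$$

The upper bound follows by extending the integral to infinity. If $\chi_{j+1}\ne1$ then $1/|\nu|\le Kr_j$, and the range $t\le1/|\nu|$ gives the lower bound. ∎

**5.5. Sums over the scales.** From now on, sums over $j$ run from a large fixed $j_0$ to $n$. Put

$$\zeta_j=m_j\sum_{\nu\neq0}\chi_{j+1}\frac{|\nu|^2}{(\omega\cdot\nu)^2},\qquad\Sigma_n=\sum_{\nu\neq0}\chi_{n+1}\frac{|\nu|^{2-b}}{(\omega\cdot\nu)^2}.$$

We must show that $\Sigma_n$ is bounded. Exchanging the sums gives

$$\sum_j\zeta_j\le2L\Sigma_n. \tag{5.12}$$

Since $\sigma^*$ is closed, (5.3) says that

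$$\sigma_\nu^*=-\frac{\nu F_\nu}{\omega\cdot\nu},\qquad\nu\ne0. \tag{5.13}$$

We bound three parts of $\sigma^*$ separately.

* By (5.11), $|F_\nu|\le Cm_j$ for $0<|\nu|\le1/\rho$. Hence $\|\Pi\sigma^*-\langle\sigma^*\rangle\|_2^2\le Cm_j\zeta_j$.
* By (5.7), $\|(1-\Pi)\sigma^*\|_2^2\le Cm_{j+1}\mathcal X_{j+1}$.
* By (5.4), $\langle y^*\rangle=0$. Since $|\langle Z^*Q\rangle^{-1}|\le C$, we get $|\langle\sigma^*\rangle|\le C(\|w\|_2+\|\sigma^*-\langle\sigma^*\rangle\|_2)$.

Together these give $\mathcal X_j\le C(\zeta_j+\mathcal W_j+L^{-1}\mathcal X_{j+1})$. Sum this inequality and the second one in (5.9) over $j$. The boundary terms are bounded by (5.10). Absorbing the small terms, we find

$$\sum_j\mathcal X_j\le CL\Sigma_n+O(1),\qquad\sum_j\mathcal W_j\le CL^2\theta^2\Sigma_n+O(1). \tag{5.14}$$

**5.6. The jacobian at the singular point.** We have $M_{j+1}(0)=M_j(0)Z_j(0)^{-1}$. By (5.1),

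$$\sum_j\log\det Z_j(0)=O(1). \tag{5.15}$$

We now evaluate this sum in a second way. Let $H_\nu=\chi_{j+1}\,\nu/(\omega\cdot\nu)$ and $H_0=0$, so that $\sum|H_\nu|^2\le\zeta_j/m_j$. By (5.4),

$$\partial z_j(0)=-\sum_\nu y_\nu^*H_\nu^\top,\qquad|\partial z_j(0)|\le C\sqrt{\zeta_j(\mathcal W_j+\mathcal X_j)}.$$

Also $|\partial z_j(0)|\le C\theta$. So $\log\det Z_j(0)$ differs from $\operatorname{tr}\partial z_j(0)$ by at most $C\theta\sqrt{\zeta_j(\mathcal W_j+\mathcal X_j)}$.

Let $Q_*$ be the matrix (3.7) of $u_*$. Its mean $\bar Q$ is positive definite. Choose a zero mean trigonometric polynomial $\tilde Q$ with $|Q_*-\bar Q-\tilde Q|\le\theta$. By (5.1) and the uniform convergence $u_j\to u_*$, we have $|Q_j-Q_*|\le C\theta$ for large $j$. Therefore

$$\Big|\log\det Z_j(0)+\sum_\nu H_\nu\cdot\big((\bar Q+\tilde Q)\sigma^*\big)_\nu\Big|\le C\sqrt{\zeta_j\mathcal W_j}+C\theta\sqrt{\zeta_j\mathcal X_j}. \tag{5.16}$$

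By (5.12) and (5.14), the right side sums to at most $CL^{-1}\Sigma_n+O(\Sigma_n^{1/2})$.

The contribution of $\tilde Q$ is a finite sum, over $\mu\ne0$, of terms $\sum_\nu H_{\nu+\mu}\cdot\tilde Q_\mu\sigma_\nu^*$. In each product one of $|\omega\cdot\nu|$, $|\omega\cdot(\nu+\mu)|$ is at least $|\omega\cdot\mu|/2$. A slab in which $\omega\cdot\nu$ varies by $1$ contains $O(\rho^{1-\ell})$ lattice points with $|\nu|\le2/\rho$. Hence

$$\sum_{|\nu|\le2/\rho,\ \ |\omega\cdot\nu|\ge|\omega\cdot\mu|/2}\frac{|\nu|^2}{(\omega\cdot\nu)^2}=O(r_j^{-\ell-1}).$$

By Schwarz's inequality, (5.10) and (5.13), the contribution of $\tilde Q$ is $O\big(r_j^{(p-1)/2}(1+\zeta_j^{1/2})\big)$. Since $p>1$, this sums to $O(1+\Sigma_n^{1/2})$.

The main term is, by (5.13),

$$-\sum_\nu H_\nu\cdot\bar Q\sigma_\nu^*=\sum_{\nu\neq0}\chi_{j+1}\frac{\nu\cdot\bar Q\nu}{(\omega\cdot\nu)^2}F_{j,\nu}.$$

Insert (5.11). The errors sum to at most $CL^{-2}\sum_j\zeta_j\le CL^{-1}\Sigma_n$. The remaining terms all have the same sign, and $\sum_j\chi_{j+1}(1-\chi_j)=\chi_{n+1}-\chi_{j_0}$. So, with $C_1,C_2$ independent of $\lambda$,

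$$\Big|\sum_j\log\det Z_j(0)\Big|\ge\big(C_1^{-1}-C_2L^{-1}\big)\Sigma_n-O(1+\Sigma_n^{1/2}).$$

For small $\lambda$ the coefficient of $\Sigma_n$ is positive. By (5.15), $\Sigma_n$ is bounded, that is, $S_b<\infty$. Theorem 1.4(i) is proved.

## 6. Analytic families of continuous solutions

A continuous solution need not be a KAM torus, so Theorem 1.4(ii) requires a separate argument.

**6.1. Singular points cannot move.** Let all $\gamma_i=0$ in (1.4). Collect equal terms, so that the pairs $(n_i,\bar\alpha_i)$ are distinct and all $c_i\neq0$.

LEMMA. *Suppose that $h=\sum_{k\ge1}\varepsilon^kh^{(k)}$ converges in $C^0$ and solves (1.2) for small real $\varepsilon$. Then $|x\cdot h^{(1)}(\bar\alpha_i+x)|\le C|x|^2$ for all $i$ and all $x\in\mathbb R^\ell$. In particular $h^{(1)}(\bar\alpha_i)=0$.*

*Proof.* We may take $\bar\alpha_i=0$ and $x$ small.

*(1) Derivatives along the flow.* Let $\Delta_t=t^{-2}(h(\cdot+t\omega)-2h+h(\cdot-t\omega))$. For real $\varepsilon$ both $h$ and $D^2h$ are bounded, hence so is $Dh$. Since $\partial f$ is Hölder continuous, (1.2) gives $|\Delta_t-\Delta_{t/2}|\le Ct^\delta$ for some $\delta>0$. For complex $\varepsilon$ the same difference is at most $Ct^{-2}$.

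Apply the two constants theorem in the upper and lower half discs. The harmonic measure of the diameter tends to $1$ as $\varepsilon\to0$, so $|\Delta_t-\Delta_{t/2}|\le Ct^{\delta/2}$ on a smaller disc. There $\Delta_{2^{-n}}$ converges uniformly. Thus $D^2h$, and by Taylor's formula $Dh$, is analytic in $\varepsilon$ with values in $C^0$. Both vanish at $\varepsilon=0$.

*(2) Monodromy.* By Appendix A2, near $0$ we have
$$x\cdot\partial f(x)=g_1(x)+\Psi(\log(x\cdot x)),$$
with $g_1$ analytic and $\Psi$ entire but not $2\pi i$-periodic. The integers $m$ for which $2\pi im$ is a period of $\Psi$ form a proper subgroup of $\mathbb Z$. They are therefore all divisible by some $N\ge2$.

Let $q(\varepsilon,x)=u(x)\cdot u(x)$. Consider a small cylinder of points $x=x_\perp+t\omega$, with $x_\perp\cdot\omega=0$ and $|x_\perp|,|t|\le d$. By (1), $D^2q=2|\omega|^2+O(\varepsilon)$. So there is a disc $|\varepsilon|<\varepsilon_0$ on which:

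* $u$ maps the cylinder into the complex domain of $g_1$;
* $\operatorname{Re}q$ is convex in $t$;
* $\operatorname{Re}q>0$ at the ends $t=\pm d$.

Fix $x$ with $x_\perp\ne0$. For $\varepsilon$ near $0$, (1.2) gives

$$\Psi(\log q)=-\varepsilon^{-1}u\cdot JD^2h-g_1(u).$$

The right side is holomorphic on the whole disc. Continuing the left side around a zero of $q(\cdot,x)$ of multiplicity $m$ shows that $2\pi im$ is a period of $\Psi$. Hence the root $\varrho=q^{1/N}$ that is positive at $\varepsilon=0$ is holomorphic on the disc. By Vitali's theorem it is jointly continuous in $(\varepsilon,x)$.

*(3) An omitted ray.* Suppose $\operatorname{Re}q(\varepsilon,x)>0$. By convexity we can move $t$ to one of the ends, and then $\varepsilon$ to $0$, keeping $\operatorname{Re}q>0$. So $\varrho(\varepsilon,x)$ is the principal root of $q$.

Therefore $\varrho(\cdot,x)$ omits the ray $e^{2\pi i/N}(0,\infty)$. By the open mapping theorem it omits $0$ too. Its logarithm takes values in a strip of width $2\pi$, and Schwarz's lemma gives $|\partial_\varepsilon\log\varrho(0,x)|\le4/\varepsilon_0$. This says $2|x\cdot h^{(1)}(x)|\le4N|x|^2/\varepsilon_0$. The bound extends to $x_\perp=0$ by continuity. ∎

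**6.2. Proof of Theorem 1.4(ii).** Suppose such a family exists. By (2.1),

$$\sum_{\nu\ne0}e^{-t|\nu|}\frac{\nu\cdot J^{-1}\nu}{(\omega\cdot\nu)^2}f_\nu=\frac1{(2\pi)^{\ell}}\int_{\mathbb R^\ell}h^{(1)}\cdot\partial P_t\,dx=-\frac{\ell+1}{(2\pi)^\ell}\int_{\mathbb R^\ell}\frac{x\cdot h^{(1)}(x)}{t^2+|x|^2}P_t\,dx.$$

By the lemma the right side is bounded as $t\to0$. Since $\operatorname{Re}f_\nu=c_1|\nu|^{-b}(1+o(1))$, monotone convergence gives $S_b<\infty$, a contradiction. ∎

## 7. Concluding remarks

**7.1. Where the gain comes from.** The part of $f$ on scale $r$ has height $r^p$ but $L^1$ norm $r^{p+\ell}$. In (4.3) the first small divisor takes $L^1$ to $L^2$, and the second takes $L^2$ to $L^\infty$. Since (1.1) is quadratic in the actions, Hölder's inequality closes the estimates in these three norms. This accounts for the $\ell$ derivatives gained over the Hölder theory.

**7.2. Parity.** Evenness is used only to keep the singular points fixed. A single point can be kept fixed by a translation, while §2.3 shows that two points in general cannot.

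**7.3. What remains open.** Theorem 1.4 does not exclude tori that are only continuously conjugate to the rotation and do not form an analytic family. Nor does it cover a leading singularity that is not radial, or several singularities of the same leading order, where the sign argument of §5.4 may fail. For anchored potentials of these kinds we prove only that $S_b<\infty$ is sufficient.

## Appendix A1. Estimates on strips

For $q=1,2$ the function $y\mapsto\|G(\cdot+iy)\|_q^q$ is subharmonic, so its means over balls centered at $0$ increase with the radius. The case $q=\infty$ is trivial. Next, $|G_\nu|e^{-\nu\cdot y}\le\|G(\cdot+iy)\|_1$, and $-\nu\cdot y\ge r|\nu|/2$ on a fixed fraction of the ball $|y|<r$. This proves (3.1).

For $x\in\mathbb T_{2\rho}$,

$$\Pi_\rho G(x)=\int_{\mathbb R^\ell}\rho^{-\ell}\hat\chi\big((x-x')/\rho\big)G(x')\,dx'.$$

The function $\hat\chi$ is entire and decreases rapidly, uniformly on $|\operatorname{Im}x|\le2$. Its integral over each translate of $\mathbb R^\ell$ is $1$. Young's inequality gives the first bound in (3.2).

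All moments of $\hat\chi$ of positive order vanish. On each translate of the real torus, Taylor's formula therefore bounds the $L^q$ norm of $(1-\Pi_\rho)G$ by $C_k\rho^k$ times that of $\partial^kG$. Cauchy's formula gives $\|\partial^kG\|_{q,r/2}\le C_kr^{-k}\|G\|_{q,r}$, and the second bound follows.

Finally, for $\xi\in\mathbb T_\rho$ the map $x\mapsto\xi-z(x)$ is a contraction of $\{|\operatorname{Im}x|\le\frac32\rho\}$. Its fixed point is $\phi(\xi)$. The map $\phi$ is injective with jacobian bounded below, so a change of variables gives (3.3).

## Appendix A2. The singularity of $R_n$

Let $p'=n-\ell>0$. By (3.4), $R_n$ is real analytic away from $0$. Near $0$ it differs by an analytic function from a nonzero multiple of

$$\int_0^1t^n(t^2+q)^{-(\ell+1)/2}\,dt,\qquad q=x\cdot x.$$

The range $t<2\sqrt q$ gives a multiple of $q^{p'/2}$. The rest equals

$$\sum_{k\ge0}\binom{-(\ell+1)/2}{k}q^k\int_{2\sqrt q}^1t^{p'-1-2k}\,dt.$$

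If $p'$ is an even integer, $R_n$ is therefore an analytic function plus $c\,q^{p'/2}\log q$, with $c\ne0$. Otherwise it is an analytic function plus $c\,q^{p'/2}$. Again $c\ne0$, since the Fourier coefficients of $R_n$ do not decay exponentially.

Applying $x\cdot\partial$ shows that $\Psi(\xi)$ in §6.1 is a nontrivial combination of terms $\xi e^{p'\xi/2}$ with $p'$ an even integer and terms $e^{p'\xi/2}$ with $p'$ not an even integer. The exponents are distinct, so $\Psi(\xi+2\pi i)-\Psi(\xi)$ does not vanish identically.
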